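\documentclass[12pt,oneside]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hypertexnames=false]{hyperref}

\def\ovL{\overline{L}}
\def\ovA{\overline{A}}
\def\ovone{{\overline{1}}}
\def\calE{{\mathcal{E}}}
\def\Jnt{{\mathrm{Jnt}}}

\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}

\allowdisplaybreaks

\begin{document}

\begin{titlepage}

\begin{center}
{\Large A direct proof of the sharp sensitivity bounds under sequential unmeasured confounding}

\vspace{.1in}
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Consider a longitudinal study in which unmeasured confounding is limited in each period by the primary or the joint sensitivity model of Tan (2025).
The main theorem for these models expresses the sharp upper bound on a counterfactual mean as the minimum of an expected nested quantile loss.
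The existing proof alternates between single-period duality and Sion's minimax theorem.
We give a short proof which needs neither.
A telescoping sum writes the gap between the two optimization problems as a sum of nonnegative terms.
A backward pass of weighted quantiles, followed by a forward substitution, makes every term zero.
The argument handles both models and any number of periods at once, for an arbitrary outcome distribution with a finite mean.
It also provides the optimizers explicitly.

\paragraph{Key words and phrases.}
Duality; Marginal sensitivity model; Sharp bounds; Time-varying treatments; Weighted quantiles.

\end{titlepage}

\section{Introduction} \label{sec:intro}

Causal conclusions from a longitudinal study usually rest on the absence of unmeasured confounding at every treatment decision, which the data cannot confirm.
Tan (2025) extended the marginal sensitivity model (Tan 2006) to this setting by bounding one density ratio in each of $K$ periods.
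The largest counterfactual mean allowed by the model is the maximum of a multilinear functional of these ratios,
under normalization constraints which tie each period to all later ones.
The main theorem of that paper identifies this maximum with an unconstrained convex minimum and describes a maximizer (Proposition~4).
A companion result shows that a stronger, joint model leads to the same bound (Proposition~5).
Numbering and comparisons here refer to the arXiv version of August 2023.

The purpose of this paper is to prove these two results by an elementary argument.
The original proof is an induction over partially optimized problems.
Each step invokes a single-period duality theorem from Tan (2022) and exchanges a maximum and a minimum over function spaces by Sion's theorem,
for which a convexity lemma is needed. The joint model is treated separately.
We instead write down a solution of each problem and check that their values agree.

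The observation behind the construction is simple.
In the minimization problem, period $k$ compares a threshold with a transform of the outcome,
and this transform involves the unknown thresholds of the earlier periods.
But the transform is increasing, and is fixed given the covariate history.
The comparison therefore amounts to thresholding the outcome itself, and such a threshold can be found from the later periods alone.

\textbf{Related work.}\;
The models, the minimization formula, and the monotonicity of the transform are due to Tan (2025),
as is the tilting of conditional distributions used in our Lemma~\ref{lem:ratios}.
For one period, Dorn \& Guo (2023) obtained the worst-case weights by a Neyman--Pearson argument as step functions with a jump at a quantile.
The corresponding quantile-loss formula (Tan 2022; Dorn et al.~2025) is a form of the representation of conditional value-at-risk by Rockafellar \& Uryasev (2000).
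Verifying it by a pointwise inequality is standard; see Park et al.~(2026) for a recent instance.
Our proof chains these single-period devices together, using multiplier terms with conditional mean zero in the manner familiar from stochastic programming (Rockafellar \& Wets 1976).

Stochastically extreme counterfactual distributions for a single treatment decision appear in Masten \& Poirier (2018) and Frauen et al.~(2023).
The latter paper also gives a backward algorithm for mediators, but its sharpness result excludes its own, different, time-varying model.
Backward recursions for a scalar value function are available when confounders do not persist over time (Bruns-Smith \& Zhou 2023; Alvarez \& Ferrando 2026),
a restriction which is not made here.
Shen et al.~(2026) adopted the primary model for incremental effects and left the dual problem for that estimand open.
We are not aware of a proof of the multi-period theorem other than the original one.

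\textbf{Organization.}\;
Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:Kperiod} states three lemmas and the theorem,
and Section~\ref{sec:discussion} discusses consequences and scope.
The Supplementary Material contains complete proofs, which rely on none of the results cited above.

\section{Setup and the $g$-formula distribution} \label{sec:setup}

The observed data are $L_0,A_0,\ldots,L_{K-1},A_{K-1},Y$ in temporal order, with covariate vectors $L_k$, binary treatments $A_k$, and a real outcome $Y$.
Write $\ovL_k=(L_0,\ldots,L_k)$ and $Z=(\ovL_{K-1},Y)$.
After relabeling, any static treatment strategy is the strategy $\ovone=(1,\ldots,1)$.
Let $B_k$ be the event $\{A_0=\cdots=A_{k-1}=1\}$, with $B_0$ the sure event, and assume positivity:
\begin{align*}
\pi^*_k=\pi^*_k(\ovL_k)=P(A_k=1\,|\,B_k,\ovL_k)>0,\qquad k=0,\ldots,K-1 .
\end{align*}
All functions are measurable, and regular versions of conditional distributions are fixed throughout.

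The counterfactual version of $Z$ is $Z^\ovone=(\ovL_{K-1}^\ovone,Y^\ovone)$.
A distribution $Q$ of the observed and counterfactual variables is called \textit{compatible} if it reproduces the observed-data distribution and satisfies consistency:
$Y^\ovone=Y$ on $B_K$ and, when counterfactual covariates are included, $\ovL_k^\ovone=\ovL_k$ on $B_k$.

Let $\calE_{\ovL_k}$ denote $E(\cdot\,|\,B_{k+1},\ovL_k)$. For a function $h$ of $Z$, define
\begin{align*}
G_k(h)=\calE_{\ovL_k}\calE_{\ovL_{k+1}}\cdots\calE_{\ovL_{K-1}}h,\qquad G(h)=E\{G_0(h)\}.
\end{align*}
Thus $G$ is the $g$-formula distribution of $Z$ (Robins 1986), and $G_k$ is its conditional distribution given $\ovL_k$.
We use the same symbol for a distribution and its expectation, and write $w\cdot G$ for the measure with density $w$ relative to $G$.

By the chain rule, the distribution of $\ovL_k$ restricted to $B_k$ has density $\prod_{j<k}\pi^*_j>0$ relative to its distribution under $G$.
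Hence the two have the same null sets. The same holds for $Z$ restricted to $B_K$, so that
\begin{align} \label{eq:IPW}
G(h)=E\Big[\Big\{\prod_{j=0}^{K-1}\frac{A_j}{\pi^*_j}\Big\}\,h(Z)\Big].
\end{align}
Every formula below can therefore be read in either the iterated-conditional-expectation or the inverse-probability-weighted form.
We assume that $G(|Y|)<\infty$. As seen after Lemma~\ref{lem:ratios}, this says only that the counterfactual mean exists.

\section{Sensitivity analysis for $K$ periods} \label{sec:Kperiod}

\subsection{Primary and joint sensitivity models} \label{sec:models}

For a compatible $Q$, the \textit{primary} sensitivity ratio in period $k$ is the density of the distribution of $Y^\ovone$ given $(B_k,A_k=0,\ovL_k)$
relative to that given $(B_k,A_k=1,\ovL_k)$.
The \textit{joint} ratio is defined in the same way with $Z^\ovone$ in place of $Y^\ovone$.
Where $\pi^*_k=1$ these ratios are undefined and play no role, and we set them to $1$.
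Fix finite parameters $\Lambda_k\ge1$.
The primary or joint model requires that the corresponding ratios exist and lie in $[\Lambda_k^{-1},\Lambda_k]$.
The sharp upper bounds $\mu^\ovone_+$ and $\mu^\ovone_{+,\Jnt}$ are the suprema of $E_Q(Y^\ovone)$ over compatible $Q$ in the respective models.

For a sequence $\lambda=(\lambda_0,\ldots,\lambda_{K-1})$ of functions of $Z$, put
\begin{align*}
\varrho_k=\pi^*_k+(1-\pi^*_k)\lambda_k,\qquad W_K=1,\qquad W_k=\varrho_kW_{k+1}.
\end{align*}
We call $\lambda$ \textit{admissible} if it satisfies, for every $k$, the range and normalization constraints
\begin{align} \label{eq:constr}
\Lambda_k^{-1}\le\lambda_k\le\Lambda_k,\qquad G_k(\lambda_kW_{k+1})=1\quad\text{almost surely}.
\end{align}
We call it \textit{primary admissible} if, in addition, each $\lambda_k$ is a function of $(\ovL_k,Y)$.
These are the feasible sets of Tan (2025) for the joint and primary models. The constraints imply
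\begin{align} \label{eq:mean-one}
G_k(W_{k+1})=1,\qquad G_k(W_k)=1 ,
\end{align}
by downward induction from $W_K=1$.
Indeed, the first equality and (\ref{eq:constr}) give the second, and applying $G_{k-1}$ to the second gives the first for $k-1$.
Note that $G_k(W_{k+1})=1$ uses (\ref{eq:constr}) only for periods after $k$.

The first lemma removes the counterfactual variables from the problem.

\begin{lem} \label{lem:ratios}
(i) If a compatible $Q$ satisfies the joint (or primary) model, then its joint (or primary) ratios are admissible (or primary admissible),
and $Y^\ovone$ is distributed under $Q$ as $Y$ is under $W_0\cdot G$.\\
(ii) Every admissible $\lambda$ agrees, where $\pi^*_k<1$, with the joint ratios of some compatible $Q$.
If $\lambda$ is primary admissible, then it also agrees with the primary ratios of this $Q$, and under $Q$,
\begin{align} \label{eq:indep}
(L^\ovone_{k+1},\ldots,L^\ovone_{K-1})\perp A_k\;|\;B_k,\ovL_k,Y^\ovone\qquad\text{for every }k.
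\end{align}
\end{lem}

The weight $W_0$ lies between $\prod_k\Lambda_k^{-1}$ and $\prod_k\Lambda_k$.
In either model, therefore, $Y^\ovone$ is integrable exactly when $G(|Y|)<\infty$, and then $E_Q(Y^\ovone)=G(W_0Y)$.

\subsection{Sharp bounds and explicit solutions} \label{sec:bounds}

Let $\tau_k=\Lambda_k/(1+\Lambda_k)$. For real $x$ and $c$, define
\begin{align*}
\eta_{k+}(x,c)=x+(1-\pi^*_k)(\Lambda_k-\Lambda_k^{-1})\{\tau_k(x-c)^++(1-\tau_k)(c-x)^+\}.
\end{align*}
For a sequence $q=(q_0,\ldots,q_{K-1})$ of real functions $q_k=q_k(\ovL_k)$, the nested loss is given by
\begin{align*}
\eta^{(-1)}_+(y,q)=y,\qquad \eta^k_+(y,q)=\eta_{k+}\{\eta^{k-1}_+(y,q),q_k\},\quad k=0,\ldots,K-1 .
\end{align*}
The function $\eta^k_+$ involves only $q_0,\ldots,q_k$, and depends on the covariates only through $\ovL_k$.
No integrability is required of $q$.

The second lemma computes the gap between the two optimization problems.

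\begin{lem} \label{lem:gap}
For any admissible $\lambda$ and any $q$, let $X_k=\eta^{k-1}_+(Y,q)$ and
\begin{align} \label{eq:D}
D_k=(1-\pi^*_k)\left\{(\Lambda_k-\lambda_k)(X_k-q_k)^++(\lambda_k-\Lambda_k^{-1})(q_k-X_k)^+\right\}\ge0 .
\end{align}
Then, with the value $+\infty$ allowed on both sides,
\begin{align} \label{eq:gap}
G\{\eta^{K-1}_+(Y,q)\}=G(W_0Y)+\sum_{k=0}^{K-1}G(W_{k+1}D_k).
\end{align}
\end{lem}

The third lemma closes the gap. We write $\check W_k$ for the weights formed from $\check\lambda$.

\begin{lem} \label{lem:solution}
Define $\check\lambda$ and $\check q$ in two passes.
\begin{itemize}
\item[(i)] For $k=K-1,\ldots,0$, let $t_k=t_k(\ovL_k)$ be the smallest $\tau_k$-quantile of $Y$ under $\check W_{k+1}\cdot G_k$, and let
\begin{align} \label{eq:lam-check}
\check\lambda_k(\ovL_k,y)=\Lambda_k^{-1}+(\Lambda_k-\Lambda_k^{-1})\left(1\{y>t_k\}+\gamma_k1\{y=t_k\}\right),
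\end{align}
where $\gamma_k=\gamma_k(\ovL_k)\in[0,1]$ is chosen so that the last factor has mean $1-\tau_k$ under $\check W_{k+1}\cdot G_k$.
\item[(ii)] For $k=0,\ldots,K-1$, let $\check q_k=\eta^{k-1}_+(t_k,\check q)$, which involves only $\check q_0,\ldots,\check q_{k-1}$.
\end{itemize}
Then both passes are well defined, $\check\lambda$ is primary admissible, and $D_k=0$ for every $k$ at the pair $(\check\lambda,\check q)$.
\end{lem}

Together the lemmas give the theorem.
The following statement combines Propositions~4 and~5 of Tan (2025), whose Propositions~1 and~2 are the case $K=2$.

\begin{pro} \label{pro:main}
(i) The sharp upper bounds satisfy
\begin{align} \label{eq:main}
\mu^\ovone_+=\mu^\ovone_{+,\Jnt}=\max_\lambda\;G(W_0Y)=\min_q\;G\{\eta^{K-1}_+(Y,q)\}.
\end{align}
The maximum may be taken over admissible or over primary admissible $\lambda$, and the minimum is over all functions $q_k=q_k(\ovL_k)$.
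They are attained at $\check\lambda$ and $\check q$.\\
(ii) For every minimizer $\tilde q$, there is a primary admissible maximizer $\tilde\lambda$ such that, for all $k$ and $y$ and wherever $\pi^*_k<1$,
\begin{align} \label{eq:rule}
\tilde\lambda_k(\ovL_k,y)=
\begin{cases}
\Lambda_k, & \text{if }\ \eta^{k-1}_+(y,\tilde q)>\tilde q_k(\ovL_k),\\
\Lambda_k^{-1}, & \text{if }\ \eta^{k-1}_+(y,\tilde q)<\tilde q_k(\ovL_k).
\end{cases}
\end{align}
(iii) Both sharp bounds are attained by one compatible $Q$ which satisfies (\ref{eq:indep}).
\end{pro}

We add two remarks. First, the two models agree for a visible reason.
Lemma~\ref{lem:gap} allows $\lambda_k$ to depend on future covariates, and Lemma~\ref{lem:solution} closes the gap without using them.

Second, the optimizers require only $K$ conditional quantile calculations.
For $K=2$, the threshold $t_1$ is the $\tau_1$-quantile of $Y$ given $(A_0=A_1=1,\ovL_1)$,
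and $t_0$ is the $\tau_0$-quantile of $Y$ under $G_0$ with the weight $\pi^*_1+(1-\pi^*_1)\check\lambda_1$.
Then $\check q_0=t_0$ and $\check q_1=\eta_{0+}(t_1,t_0)$.
Tan (2025, Section~3.3) noted that the bound is not in general computable by a recursion on conditional means.
The backward pass is sequential because it carries a reweighted distribution from one period to the next.

\section{Further discussion} \label{sec:discussion}

\textbf{Bounds on the distribution.}\;
The ratios $\check\lambda$ use the outcome only through its ordering, and they maximize all upper tail probabilities simultaneously.
For $s\in[0,1]$ and $y\in\mathbb R$, define
\begin{align*}
&\phi_k(s)=\pi^*_ks+(1-\pi^*_k)\min\{\Lambda_ks,\;1-\Lambda_k^{-1}(1-s)\},\\
&S_K(y)=1\{Y>y\},\qquad S_k(y)=\phi_k\{\calE_{\ovL_k}S_{k+1}(y)\},\qquad S(y)=E\{S_0(y)\}.
\end{align*}

\begin{cor} \label{cor:tail}
In either model, every compatible $Q$ satisfies $Q(Y^\ovone>y)\le S(y)$ for all $y$.
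The distribution $Q$ associated with $\check\lambda$ attains equality for all $y$. In particular,
$$\mu^\ovone_+=\int_0^\infty S(y)\,\mathrm dy-\int_{-\infty}^0\{1-S(y)\}\,\mathrm dy .$$
\end{cor}

\textbf{Lower bounds.}\;
The sharp lower bound is the negative of the sharp upper bound for the outcome $-Y$, so it needs no separate argument.

\vspace{.05in}
\textbf{Scope.}\;
We have dealt with the sharp bounds for one static strategy under the primary and joint models.
Tan (2025) also treats several strategies together, and gives further bounds, conservative in general, under a product model.
Those results are not reproved here.
In the product model, one factor of each ratio is a function of covariates alone, so it cannot be chosen by thresholding $Y$.

\vspace{.3in}
\centerline{\bf\Large References}

\begin{description}\addtolength{\itemsep}{-.08in}

\item Alvarez, A. and Ferrando, S.E. (2026) Sharp causal bounds for dynamic treatment regimes, arXiv:2609.06397.

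\item Bruns-Smith, D. and Zhou, A. (2023) Robust fitted-Q-evaluation and iteration under sequentially exogenous unobserved confounders, arXiv:2302.00662.

\item Dorn, J. and Guo, K. (2023) Sharp sensitivity analysis for inverse propensity weighting via quantile balancing, {\em Journal of the American Statistical Association}, 118, 2645-2657.

\item Dorn, J., Guo, K., and Kallus, N. (2025) Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding, {\em Journal of the American Statistical Association}, 120, 331-342.

\item Frauen, D., Melnychuk, V., and Feuerriegel, S. (2023) Sharp bounds for generalized causal sensitivity analysis, {\em Conference on Neural Information Processing Systems}.

\item Masten, M.A. and Poirier, A. (2018) Identification of treatment effects under conditional partial independence, {\em Econometrica}, 86, 317-351.

\item Park, S., Lu, W., and Yang, S. (2026) Sharp sensitivity bounds and maximin policy learning under violations of principal ignorability, arXiv:2611.33585.

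\item Robins, J.M. (1986) A new approach to causal inference in mortality studies with a sustained exposure period --- Application to control of the healthy worker survivor effect, {\em Mathematical Modelling}, 7, 1393-1512.

\item Rockafellar, R.T. and Uryasev, S. (2000) Optimization of conditional value-at-risk, {\em Journal of Risk}, 2, 21-41.

\item Rockafellar, R.T. and Wets, R.J.-B. (1976) Nonanticipativity and $L^1$-martingales in stochastic optimization problems, {\em Mathematical Programming Study}, 6, 170-187.

\item Shen, S., Bacak, V., and Kennedy, E.H. (2026) Sensitivity analysis for incremental effects, with application to a study of victimization \& offending, arXiv:2601.17779.

\item Tan, Z. (2006) A distributional approach for causal inference using propensity scores, {\em Journal of the American Statistical Association}, 101, 1619-1637.

\item Tan, Z. (2022) Model-assisted sensitivity analysis for treatment effects under unmeasured confounding via regularized calibrated estimation, arXiv:2209.11383.

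\item Tan, Z. (2025) Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies, {\em Biometrika}, 112, asae044; arXiv:2308.15725 (2023).

\end{description}

\clearpage

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\Large Supplementary Material}
\end{center}

\section{Technical details: Proofs for Section \ref{sec:Kperiod}}

\subsection{Proof of Lemma~\ref{lem:ratios}}

Let $V$ be $Z^\ovone$ in the joint case and $Y^\ovone$ in the primary case.
In the primary case, read a measure $w\cdot G_k$ as its $Y$-marginal.
Multiplication by a function of $(\ovL_k,Y)$ commutes with taking this marginal, because $\ovL_k$ is fixed under $G_k$.

For a compatible $Q$, let $\nu_k$ be the distribution of $V$ given $(B_k,\ovL_k)$, and $\nu^a_k$ that given $(B_k,A_k=a,\ovL_k)$.
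By consistency and iterated expectations,
\begin{align*}
\nu^1_{K-1}=G_{K-1},\qquad \nu_k=\pi^*_k\nu^1_k+(1-\pi^*_k)\nu^0_k,\qquad \nu^1_{k-1}=\calE_{\ovL_{k-1}}\nu_k .
\end{align*}
Consider the three identities
\begin{align} \label{eq:nu}
\nu^1_k=W_{k+1}\cdot G_k,\qquad \nu^0_k=\lambda_kW_{k+1}\cdot G_k,\qquad \nu_k=W_k\cdot G_k .
\end{align}
The first holds for $k=K-1$. The first two imply the third, and the third implies the first for $k-1$.
Hence all of them hold by downward induction, provided that at each $k$ the second is available once the first is known.

\textbf{Part (i).}\;
Let $\lambda$ be the ratios of $Q$, and put $\nu^0_k=\nu^1_k$ where $\pi^*_k=1$.
Then $\nu^0_k=\lambda_k\cdot\nu^1_k$ by definition, so (\ref{eq:nu}) holds.
As $\nu^0_k$ has mass one, the second identity is the normalization in (\ref{eq:constr}).
Averaging the third identity for $k=0$ over $L_0$ gives the distribution of $Y^\ovone$.

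\textbf{Part (ii).}\;
Draw the observed data from their true distribution. On $B_K$, set $Z^\ovone=Z$.
On $B_k\cap\{A_k=0\}$, draw $Z^\ovone$ from $\lambda_kW_{k+1}\cdot G_k$ at the observed $\ovL_k$.
This is a probability distribution by (\ref{eq:constr}), and it keeps $\ovL^\ovone_k=\ovL_k$.
Counterfactuals under other strategies may be set to the observed values.
The resulting $Q$ is compatible, and the second identity in (\ref{eq:nu}) holds by construction with $V=Z^\ovone$.
So (\ref{eq:nu}) holds, and $\nu^0_k=\lambda_k\cdot\nu^1_k$.

If $\lambda_k$ is a function of $(\ovL_k,Y)$, then the same relation holds between the $Y$-marginals.
Moreover, Bayes' rule gives $Q(A_k=1\,|\,B_k,Z^\ovone)=\pi^*_k/\varrho_k$, which depends only on $(\ovL_k,Y^\ovone)$.
This is (\ref{eq:indep}). \hfill$\Box$

\vspace{.1in}
\textbf{Remark.}\;
The event $B_k$ in (\ref{eq:indep}) is left implicit in Proposition~5 of Tan (2025), but it is needed.
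Take $K=3$, all $\Lambda_k=1$, and constant $L_0$ and $Y$.
Let $A_0=A_1=A_2$ be a fair coin, and let $L_1=L_2=A_0U$ for an independent fair coin $U$.
In the joint model, given $L_1=0$, the variable $L_2^\ovone$ is zero if $A_1=1$ and is a fair coin if $A_1=0$.

\subsection{Proof of Lemma~\ref{lem:gap}}

Since $(\Lambda_k-\Lambda_k^{-1})\tau_k=\Lambda_k-1$ and $(\Lambda_k-\Lambda_k^{-1})(1-\tau_k)=1-\Lambda_k^{-1}$, we have
\begin{align} \label{eq:slopes}
\eta_{k+}(x,c)-c=
\begin{cases}
\{\pi^*_k+(1-\pi^*_k)\Lambda_k\}(x-c), & x\ge c,\\
\{\pi^*_k+(1-\pi^*_k)\Lambda_k^{-1}\}(x-c), & x\le c .
\end{cases}
\end{align}
Taking $x=X_k$ and $c=q_k$ gives $X_{k+1}-q_k=\varrho_k(X_k-q_k)+D_k$. Multiplying by $W_{k+1}$,
\begin{align*}
W_{k+1}X_{k+1}=W_kX_k+W_{k+1}D_k+q_k(W_{k+1}-W_k).
\end{align*}
Given $\ovL_k$, the last term is bounded and has mean zero under $G_k$ by (\ref{eq:mean-one}).
The other terms are bounded below by a constant multiple of $-|Y|$, because $X_{k+1}\ge X_k\ge Y$, $D_k\ge0$, and the weights are positive and bounded.
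We may therefore apply $G_k$ and then $G$ to obtain, in $(-\infty,\infty]$,
\begin{align*}
G(W_{k+1}X_{k+1})=G(W_kX_k)+G(W_{k+1}D_k).
\end{align*}
Chaining these equalities from $X_0=Y$ to $W_K=1$ gives (\ref{eq:gap}). \hfill$\Box$

\subsection{Proof of Lemma~\ref{lem:solution}}

\textbf{Backward pass.}\;
Suppose that $\check\lambda_j$ satisfies (\ref{eq:constr}) for all $j>k$.
Then $M=\check W_{k+1}\cdot G_k$ is a probability distribution by (\ref{eq:mean-one}).
Its quantile $t_k$ is finite as $0<\tau_k<1$, and is measurable in $\ovL_k$ as $t_k\le y$ is equivalent to $M(Y\le y)\ge\tau_k$.
Since $M(Y>t_k)\le1-\tau_k\le M(Y\ge t_k)$, we can take
$$\gamma_k=\frac{1-\tau_k-M(Y>t_k)}{M(Y=t_k)}\in[0,1],$$
with $0/0=0$. The function (\ref{eq:lam-check}) then lies in $[\Lambda_k^{-1},\Lambda_k]$, and
\begin{align*}
G_k(\check\lambda_k\check W_{k+1})=\Lambda_k^{-1}+(\Lambda_k-\Lambda_k^{-1})(1-\tau_k)=1 .
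\end{align*}
Thus (\ref{eq:constr}) holds for $k$, and $\check\lambda$ is primary admissible.

\textbf{Forward pass.}\;
The map $f(y)=\eta^{k-1}_+(y,\check q)$ is determined by $\ovL_{k-1}$, so $\check q_k=f(t_k)$ is a function of $\ovL_k$.
By (\ref{eq:slopes}), $f$ is a composition of increasing functions.
Hence $X_k-\check q_k=f(Y)-f(t_k)$ has the sign of $Y-t_k$.
By (\ref{eq:lam-check}), $\check\lambda_k=\Lambda_k$ when this sign is positive, and $\check\lambda_k=\Lambda_k^{-1}$ when it is negative.
So both terms in (\ref{eq:D}) vanish. \hfill$\Box$

\subsection{Proof of Proposition~\ref{pro:main}}

By Lemma~\ref{lem:gap}, $G(W_0Y)\le G\{\eta^{K-1}_+(Y,q)\}$ for every admissible $\lambda$ and every $q$.
By Lemma~\ref{lem:solution}, equality holds at $(\check\lambda,\check q)$, and $\check\lambda$ is primary admissible.
Hence $\check q$ is a minimizer, $\check\lambda$ is a maximizer over either class, and the optimal values are equal and finite.
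By Lemma~\ref{lem:ratios}(i), this common value is at least $E_Q(Y^\ovone)$ for every compatible $Q$ in either model.
By Lemma~\ref{lem:ratios}(ii), it is attained by a compatible $Q$ which belongs to both models and satisfies (\ref{eq:indep}).
This proves (i) and (iii).

For (ii), apply (\ref{eq:gap}) to $(\check\lambda,\tilde q)$.
The gap is zero and $\check W_{k+1}>0$, so each $D_k$ is zero $G$-almost surely.
By (\ref{eq:D}), $\check\lambda_k$ obeys (\ref{eq:rule}) where $\pi^*_k<1$, except on a $G$-null set of values of $(\ovL_k,y)$.
Redefining it by (\ref{eq:rule}) on that set changes neither the constraints nor the objective, and gives $\tilde\lambda_k$. \hfill$\Box$

\section{Technical details: Proofs for Section \ref{sec:discussion}}

\subsection{Proof of Corollary~\ref{cor:tail}}

Fix $y$ and an admissible $\lambda$. Let $I=1\{Y>y\}$, $s=G_k(W_{k+1}I)$, and $r=G_k(\lambda_kW_{k+1}I)$.
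Applying the range constraint on $\{Y>y\}$ and on $\{Y\le y\}$, with (\ref{eq:constr}) and (\ref{eq:mean-one}), gives
\begin{align*}
r\le\Lambda_ks,\qquad 1-r\ge\Lambda_k^{-1}(1-s).
\end{align*}
For $\lambda=\check\lambda$, the first is an equality if $y\ge t_k$, and the second is an equality if $y<t_k$. Hence
$$G_k(W_kI)=\pi^*_ks+(1-\pi^*_k)r\le\phi_k(s),$$
with equality for $\check\lambda$.
Here $s=\calE_{\ovL_k}G_{k+1}(W_{k+1}I)$, where $G_K$ is read as the identity.
Because $\phi_k$ is increasing, downward induction yields $G_k(W_kI)\le S_k(y)$, again with equality for $\check\lambda$.
Take $k=0$, average over $L_0$, and apply Lemma~\ref{lem:ratios}.
The formula for $\mu^\ovone_+$ is the mean of the distribution with survival function $S$. \hfill$\Box$

\end{document}
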